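# Perfect Lee codes over arbitrary alphabets: a finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Golomb–Welch conjecture, recently proved by Chen, Huang and Luo, concerns perfect Lee codes of radius $r$ over alphabets of size $q\ge 2r+1$. We remove the restriction on the alphabet. We prove that a perfect Lee code of length at least three, with at least three words, has radius bounded by an absolute constant. Consequently there are only finitely many perfect Lee codes outside the classical families, over all alphabets together. We also prove a quantitative Golomb–Welch theorem: for large $r$ and $n\ge r^2/256$, every packing or covering of $\mathbb Z^n$ by Lee balls of radius $r$ has density differing from $1$ by at least $n^{-30}$.

## 1. Introduction

For $x\in\mathbb Z^n$ put $|x|=\sum_i|x_i|$. The same formula, with coordinates represented in $(-q/2,q/2]$, defines the Lee weight on $\mathbb Z_q^n$. A subset $C$ of either group is a *perfect $r$-code* if the balls of radius $r$ centred on $C$ partition the group. We write $V_r$ and $v_r$ for the sizes of these balls in $\mathbb Z^n$ and $\mathbb Z_q^n$, respectively.

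The classical families of perfect codes have $r\le1$, or $n\le2$, or $|C|\le2$. Call a perfect code in $\mathbb Z_q^n$ **sporadic** if
$$n\ge3,\qquad r\ge2,\qquad |C|\ge3 .$$
The only known sporadic codes are the binary and ternary Golay codes.

### Previous results

For $q=2,3$ the Lee metric is the Hamming metric, and $\mathbb Z_4^n$ is isometric to $\mathbb Z_2^{2n}$. Thus, for $q\le4$, the theorem of van Lint, Tietäväinen and Zinoviev–Leontiev [17] shows that a sporadic code has the parameters of a Golay code.

For $q\ge2r+1$ a perfect code lifts to a perfect code in $\mathbb Z^n$. Golomb and Welch [7] conjectured that there are none with $n\ge3$ and $r\ge2$. Post [14], Astola [1], Lepistö [11] and Horak–Kim [8] excluded radii that are large relative to $n$, reaching $r$ of order $\sqrt n$. Kim [9] excluded $r=2$ in many dimensions, and Leung and Zhou [12] excluded lattice codes with $r=2$. In October 2026, Chen, Huang and Luo proved the full conjecture [5, 6].

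For $5\le q\le2r$ the balls wrap around the torus. The lift is then not a perfect code, and the Golomb–Welch theorem does not apply. The survey [8] leaves these *small alphabets* aside. The general tools here are the condition $v_r\mid q^n$, density bounds, and the Lloyd-type theorems of Bassalygo [3] and Lenstra [10]. Shi, Wang and Solé [15] recently used a Lloyd-type theorem to exclude certain asymptotic regimes. I know of no earlier proof that the number of sporadic codes is finite, even for one fixed $q\ge5$.

### New results

**Theorem A.** *There is an absolute constant $r_0$ such that every sporadic perfect Lee code, of any length and over any alphabet, has radius $r<r_0$.*

**Corollary B.** *There are only finitely many sporadic perfect Lee codes. In particular, there are none over any sufficiently large alphabet.*

For $C\subseteq\mathbb Z^n$ let $M(x)=\#\{c\in C:|x-c|\le r\}$.

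**Theorem C.** *There is an absolute constant $r_1$ such that, if $r\ge r_1$ and $r^2\le256n$, then every $C\subseteq\mathbb Z^n$ satisfies*
$$\liminf_{L\to\infty}\ \frac1{(2L+1)^n}\sum_{x\in[-L,L]^n\cap\mathbb Z^n}|M(x)-1|\ \ge\ n^{-30}.$$

In this range, packings therefore have density at most $1-n^{-30}$, and coverings have density at least $1+n^{-30}$. The gap in [6] is an unspecified $\varepsilon_{n,r}>0$ obtained by compactness.

Theorem C also bears on the degree–diameter problem. In the same range, an abelian group of diameter at most $r$ with respect to generators $\pm g_1,\dots,\pm g_n$ has order at most $V_r/(1+n^{-30})$. For fixed $r$, the defect from the abelian Moore bound $V_r$ is thus at least of order $n^{r-30}$. The bound in [5, 6] is a defect of at least $1$.

Theorems A and C do not depend on [5, 6]. Corollary B uses [6] only when $r<r_0$ and $q\ge2r+1$. I have not computed $r_0$, and I do not prove that the Golay codes are the only sporadic codes.

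### Method and credit

Section 2 reduces to $r^2\le256n$ by the compactness and Elias-type arguments of [7, 1, 11].

Section 3 proves Theorem C, which handles $q\ge128$. The boundary deficits, their moments and the use of $2n$ modulo $r+1$ come from [5, 6]. The local decompositions used there are also studied in [19]. The new ingredient is the averaging Lemma 2.

Section 4 handles each fixed $q\ge5$. It combines four zeros of the multivariate Lloyd polynomial to produce a nonzero algebraic integer whose conjugates are all small. This is inspired by the work of Bannai [2] and Best [4] on the zeros of the one-variable Lloyd polynomial.

## 2. Reduction to $r^2\le256n$

**Proposition 1.** *Every sporadic code with $q\ge5$ and sufficiently large $r$ satisfies $r^2\le256n$.*

*Proof.* Distinct codewords are at distance at least $2r+1$. The pairwise distances of three points on a $q$-cycle sum to at most $q$. Since $|C|\ge3$, it follows that
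$$6r<nq. \tag{2.1}$$
Take a sequence of counterexamples with $r\to\infty$. We may assume that $n$ is constant or that $n\to\infty$.

**Constant $n$.** By (2.1) we may assume $\min(1,q/2r)\to a\in[3/n,1]$. The set
$$T=\{x\in\mathbb Z^n\cap(-q/2,q/2]^n:|x|\le r\}$$
tiles $\mathbb Z^n$ with the lift of $C$. Hence $r^{-1}(T+[-\frac12,\frac12]^n)$ tiles $\mathbb R^n$. This set lies between $(1-o(1))Q$ and $(1+o(1))Q$, where
$$Q=\{x:\|x\|_1\le1,\ \|x\|_\infty\le a\}.$$
A subsequence of the translation sets converges locally, and its limit gives a tiling by $Q$.

Every facet of a convex body that tiles by translations is centrally symmetric [13]. The facet $\{x\in[0,a]^n:\sum x_i=1\}$ has centroid $(1/n,\dots,1/n)$ and contains a point with $x_1=a$. The reflection of that point in the centroid has first coordinate $2/n-a<0$. This is a contradiction.

**Growing $n$.** Fix an integer $R>r$, and put $\gamma=v_R/v_r$ and $H=\lceil R/n+\frac12\rceil$. We first show that
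$$\gamma\ge2\quad\Longrightarrow\quad \frac r4\le\frac{2nH}{\gamma}+\sqrt{2nH(R-r)}. \tag{2.2}$$

To $y\in\mathbb Z_q^n$ attach the set
$$E(y)=\{(i,\operatorname{sgn}y_i,k):1\le k\le\min(|y_i|,H)\},$$
a subset of a fixed set of size $2nH$. We have $|y-y'|\le|y|+|y'|-2|E(y)\cap E(y')|$. So if $h$ codewords $c$ lie within distance $R$ of $x$, their sets $E(c-x)$ meet pairwise in at most $R-r$ elements.

Let $w$ be the sum of the sizes of these sets. Cauchy–Schwarz gives $w^2/(2nH)\le w+(R-r)h^2$, and hence $w\le2nH+h\sqrt{2nH(R-r)}$. The average of $h$ over $x$ is $\gamma$. Averaging therefore shows that the right side of (2.2) is at least $\mathbb E|E(y)|$, where $y$ is uniform in the ball of radius $R$.

The weight distribution of one coordinate is log-concave, and convolution preserves log-concavity. Hence the sequence $(v_j)$ and the law of $X=|y_1|$ are log-concave. In particular $\Pr(X\ge i+j)\le\Pr(X\ge i)\Pr(X\ge j)$. Summing over $i,j\ge1$ gives $\mathbb EX^2\le\mu+2\mu^2$, where $\mu=\mathbb EX$. If $\gamma\ge2$, then $r/2n\le\mu\le R/n$, so
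$$\mathbb E|E(y)|=n\,\mathbb E\min(X,H)\ge n\Big(\mu-\frac{\mathbb EX^2}{4H}\Big)\ge\frac{n\mu}2\ge\frac r4 .$$
This proves (2.2).

Counting the ways of changing a zero coordinate to $\pm1$ gives
$$v_j\ge(n/j)v_{j-1},\qquad V_j\ge(n/j)V_{j-1}\qquad(1\le j\le n/2). \tag{2.3}$$
If $r\le n/144$, take $R=r+2$. Then $H=1$ and $2n/\gamma\le2(r+2)^2/n\le r/8$. Now (2.2) gives $r\le16\sqrt n$, contrary to assumption.

If $r>n/144$, take $R=\lfloor(1+10^{-5})r\rfloor$. Then $nH\le218r$, the square root in (2.2) is at most $r/8$, and so $\gamma=O(1)$. Put $b=\lceil2e(1+r/n)\rceil$ and $j=nb$, so that $R<j=O(r)$. We claim that $v_j/v_r\ge e^{cn}$ for an absolute $c>0$.

- If $2b+1\le q$, then $v_j\ge(2b+1)^n$, whereas $v_r\le2^n\binom{n+r}n\le b^n$.
- Otherwise $v_j=q^n$. A random coordinate has mean weight at least $0.24q$, so (2.1) and Hoeffding's inequality give $v_r\le e^{-cn}q^n$.

By log-concavity, $\log\gamma\ge\frac{R-r}{j-r}\,cn\to\infty$. This is a contradiction. ∎

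## 3. Proof of Theorem C

Throughout this section $r$ is large, $r^2\le256n$, and implied constants are absolute. Put $\tau=r/2n$. Then
$$r\tau=O(1),\qquad\tau=O(n^{-1/2}),\qquad 1/n=o(\tau).$$
We write $(r)_j=r(r-1)\cdots(r-j+1)$.

Let $s(x)$ be the number of nonzero coordinates of $x$, and let $d(x)=|x|-s(x)$ be its *deficit*. Write $x\preceq x'$ if $|x|+|x'-x|=|x'|$. A codeword *covers* the points within distance $r$ of it. A point $x$ is *bad* if $M(x)\ne1$. Finally, put
$$K(x)=\#\{c\in C:|x-c|=r+1\},\qquad Y(x)=(r+1)K(x)-2n .$$

### 3.1. A local averaging lemma

**Lemma 2.** *Let $\delta\in\{0,1\}$, $c\in C$ and $|u|=r+\delta-9$. Suppose that no bad point lies within distance $12$ of $c+u$. Call $\pm e_i$ free if $u_i=0$. Let $y$ be the sum of nine independent uniformly random free vectors, conditioned on no two being opposite. Then $Y(c+u+y)-d(u+y)\ge-r$ for every such $y$, and*
$$\mathbb E\big[Y(c+u+y)-d(u+y)\big]=-\delta\tau+O(\tau^2).$$

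*Proof.* Translate so that $c=0$.

**Step 1: a design.** Suppose a codeword $c'\ne0$ covers a point $x$ with $|x-u|\le10$. We claim that $|c'|\ge2r+1$.

Since $x$ is not bad, $|x|\in\{r+1,r+2\}$. Walk from $x$ to $0$ along a geodesic through the coordinatewise median of $0,x,c'$, and let $x'$ be the point of norm $r$ on this walk. Either $|x'-c'|\le|x-c'|$, or $x'\preceq c'$. If $|c'|\le2r$, then in both cases $c'$ covers $x'$, so $x'$ is bad. This proves the claim.

Since $|x|+|c'-x|-|c'|$ is always even and nonnegative, we also have
$$|c'|\ge2r+1,\quad|x|+|c'-x|\le2r+2\quad\Longrightarrow\quad x\preceq c'. \tag{3.1}$$

Introduce a variable $t_a$ for each signed unit vector $a$ with $|u+a|=|u|+1$. Of these, $N=2(n-s(u))=2n(1+O(\tau))$ are free and $s(u)$ are not. If $\delta=1$, add a variable $t_\infty$. Work in the polynomial ring modulo the monomials $t_at_{-a}$ and $t_\infty^2$. The nonzero monomials without $t_\infty$ correspond to the points $x\succeq u$, and divisibility corresponds to $\preceq$.

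Define the *blocks* to be the following monomials, all of degree $r+10$:

- the monomials of the codewords $c'\succeq u$ of norm $2r+1+\delta$;
- if $\delta=1$, also $t_\infty$ times the monomials of the codewords $c'\succeq u$ of norm $2r+1$.

Ignoring $t_\infty$, a nonzero monomial of degree $10$ represents a point of norm $r+1$ or $r+2$. That point is covered exactly once. By the claim and (3.1), **every nonzero monomial of degree $10$ divides exactly one block.**

For a nonzero monomial $w$, let $\ell(w)$ be the number of blocks it divides, and extend $\ell$ linearly. Put $P_i=\sum_at_a^i$, summed over all the variables. Counting the remaining degree of each block gives
$$(r+10-k)\,\ell(Q)=\sum_{i\ge1}\ell(P_iQ)\qquad\text{for $Q$ homogeneous of degree }k. \tag{3.2}$$

**Step 2: an exact formula.** Let $x=u+y$, and let $t^y$ be the corresponding monomial of degree $9$. A codeword $c'\ne0$ at distance $r+1$ from $x$ covers a neighbour of $x$. By Step 1, these codewords are exactly the $c'\succeq x$ of norm $2r+1+\delta$. If $\delta=1$, then $K(x)$ also counts $0$, and $\ell(t^y)$ also counts the unique block divisible by $t_\infty t^y$. In both cases $K(x)=\ell(t^y)$.

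Moreover, $\ell(P_1t^y)=2n-s(x)+\delta=2n-r+d(x)$. So (3.2) gives
$$Y(x)-d(x)=\sum_{i\ge2}\ell(P_it^y)-r\ \ge\ -r .$$

Put $A=\sum_{b\text{ free}}t_b$ and $A_2=\sum_{b\text{ free}}t_b^2$. The law of $y$ is proportional to the coefficients of $A^9$, whose sum is $W=N^9(1+O(1/n))$. The coefficients of $A_2A^8$ have the same sum. This polynomial has degree $10$, so $\ell(A_2A^8)=W$. By (3.2), $rW=\sum_{i\ge1}\ell(P_iA_2A^8)$. Therefore
$$W\,\mathbb E[Y(x)-d(x)]=-\delta\,\ell(t_\infty A_2A^8)+\sum_{i\ge1}\sum_{a\ne\infty}\sum_{b\text{ free}}\ell\big((t_a^{i+1}t_b-t_a^it_b^2)A^8\big), \tag{3.3}$$
where the first term is absent if $\delta=0$. We shall show that the triple sum is negligible.

**Step 3: monomials with the same support.** For a monomial $w$ of degree $k\le10$ and $j\ge0$, put
$$F_j(w)=\frac{\ell(wA^{10-k+j})}{(r)_jN^{10-k}} .$$
Only bounded values of $j$ will occur. The design property gives $F_0(w)\le1$. Applying (3.2) to $Q=wA^{10-k+j}$ gives
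$$F_j(w)-F_{j+1}(w)=\sum_\omega\frac{\ell(\omega Q)}{(r)_{j+1}N^{10-k}} . \tag{3.4}$$
Here $\omega$ runs over all positive powers of single variables, except the first powers of the free variables. In particular $0\le F_j(w)\le1$.

We record two facts about the sum in (3.4).

(a) If $\deg\omega=i\le10-k$, its term equals $c_{ij}F_{j+i}(\omega w)$, where
$$c_{ij}=\frac{(r)_{j+i}}{(r)_{j+1}N^i}\le\frac{r^{i-1}}{N^i}.$$
There are at most $r$ choices of $\omega$ for $i=1$, and at most $2n$ for each $i\ge2$. The coefficients thus sum to $O(\tau)$ for $i=1$, and to $O(\tau^{i-1})$ for $i\ge2$.

(b) If $2\le I\le10-k$, the terms with $\deg\omega\ge I$ total $O(r\tau^{I-1})=O(\tau^{I-2})$. Indeed, $\ell(t_a^iQ)$ is nonincreasing in $i$ and vanishes for $i>r$.

Call two monomials *similar* if they have the same degree, involve the same variables, and have the same exponent of $t_\infty$. Similarity is preserved under multiplication by a monomial, and similar monomials vanish together in our ring. Hence they have the same value of $F_0$. We claim that, for $e\in\{0,1,2,3\}$,
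$$w,w'\text{ similar of degree}\le9-2e\quad\Longrightarrow\quad F_j(w)-F_j(w')=O_j(\tau^e). \tag{3.5}$$

This is clear for $e=0$. For $e\ge1$, subtract the identities (3.4) for $w$ and $w'$, and use induction on $e$.

- For $\deg\omega=1$, use (a) and the case $e-1$.
- For $2\le i=\deg\omega\le e+1$, use (a) and the case $e-i+1$. It applies because $9-2e+i\le9-2(e-i+1)$.
- For $\deg\omega\ge e+2$, use (b). It applies because $(9-2e)+(e+2)\le10$.

Each contribution is $O(\tau^e)$. Induction on $j$, starting from $F_0(w)=F_0(w')$, proves (3.5).

**Step 4: conclusion.** The monomials $w=t_a^{i+1}t_b$ and $w'=t_a^it_b^2$ are similar, of degree $i+2$. For $i\le5$ we have $\ell(wA^8)=(r)_iN^{8-i}F_i(w)$, and likewise for $w'$.

For $1\le i\le4$, apply (3.5) with $e=4-i$. The terms of (3.3) with this $i$ total
$$O(N^2\cdot r^iN^{8-i}\tau^{4-i})=O(WN\tau^4)=O(W\tau^2).$$
By the monotonicity used in (b), the terms with $i\ge5$ total $O(rWN\tau^5)=O(W\tau^2)$.

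Finally, let $\delta=1$. Then (a) and (b) with $I=3$ give
$$F_1(t_\infty t_b^2)=F_0(t_\infty t_b^2)+O(\tau)=1+O(\tau).$$
Hence $\ell(t_\infty A_2A^8)=rN^8(1+O(\tau))=W(\tau+O(\tau^2))$. Substituting in (3.3) proves the lemma. ∎

### 3.2. Shell statistics

Let $S_k=\{x\in\mathbb Z^n:|x|=k\}$ and $\sigma_k=|S_k|$. The generating function $\sum\sigma_kz^k=((1+z)/(1-z))^n$ gives $k\sigma_k=2n\sigma_{k-1}+(k-2)\sigma_{k-2}$. Hence $\sigma_{k-1}/\sigma_k\sim k/2n$ uniformly for $1\le k\le r+1$. In particular $\sigma_r\sim V_r$, and
$$\lambda:=\frac{(r-1)\sigma_{r-1}}{\sigma_r}\sim r\tau,\qquad\text{so}\qquad\frac1n\le\lambda=O(1).$$

Exactly $2^{k-j}\binom n{k-j}\binom{k-1}j$ points of $S_k$ have deficit $j$. Therefore, as in [6],
$$\sum_{S_k}d=(k-1)\sigma_{k-1},\qquad\sum_{S_k}d(d-1)=(k-1)(k-2)\sigma_{k-2}. \tag{3.6}$$

For $k\in\{r,r+1\}$, let $\pi_j$ be the proportion of $S_k$ with deficit $j$. The ratio
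$$\frac{\pi_{j+1}}{\pi_j}=\frac{(k-j)(k-1-j)}{2(n-k+j+1)(j+1)}$$
is at most $2\lambda/(j+1)$, and is asymptotic to $\lambda/(j+1)$ for bounded $j$. Thus
$$\pi_j\le(2\lambda)^j/j!\ \text{ for all }j,\qquad\pi_j\asymp\lambda^j\ \text{ for bounded }j. \tag{3.7}$$
A point of $S_k$ with fewer than nine coordinates equal to $\pm1$ has deficit at least $(r-8)/2$. By (3.7), such points form a proportion $O(n^{-10})$ of $S_k$.

### 3.3. The contradiction

Suppose that $C$ violates Theorem C. Repeat periodically the part of $C$ in a suitable large cube. This changes the bounded function $M$ on that cube only near its boundary. We may therefore assume that $C$ is periodic and that $|M-1|$ has mean less than $n^{-30}$. The density $\rho$ of $C$ then satisfies $\rho\sigma_r\sim\rho V_r\sim1$.

Call $x$ *clean* if no bad point lies within distance $21$ of it. The unclean points have density at most $(2n+1)^{21}n^{-30}=O(n^{-9})$. The number of codewords within distance $r+1$ of $x$ is at most $\sum_{|a|\le1}(1+|M(x+a)-1|)$. Hence
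$$\text{the pairs }(c,x)\text{ with }c\in C,\ x\text{ unclean},\ |x-c|\le r+1\text{ number }O(n^{-8})\text{ per lattice point.} \tag{3.8}$$

A *boundary point* is a clean point at distance exactly $r$ from the codeword covering it. Every clean point with $K(x)>0$ is a boundary point, since otherwise one of its neighbours would be covered twice.

At a boundary point $x$, each codeword $c$ at distance $r$ or $r+1$ covers exactly $s(x-c)$ of the $2n$ neighbours of $x$. These numbers sum to $2n$. Hence $K(x)\le2n$, $|Y(x)|\le2nr$, and
$$\sum_{c:\ |x-c|\in\{r,r+1\}}d(x-c)=Y(x)+r. \tag{3.9}$$

Let $\langle g\rangle$ be the mean over $\mathbb Z^n$ of $g$ times the indicator of the boundary points, divided by $\rho\sigma_r$. From (3.6), (3.8) and (3.9),
$$\langle1\rangle=1+O(n^{-8}),\qquad\langle Y\rangle=\lambda+O(n^{-7}). \tag{3.10}$$

**The second moment.** Let $\mathcal O\subseteq S_{r+\delta}$ be an orbit of signed coordinate permutations whose elements have at least nine coordinates $\pm1$. Deleting nine such coordinates gives an orbit $\mathcal O'$. Choose uniformly a codeword $c$ modulo the period, a vector $u\in\mathcal O'$, and a vector $y$ consisting of nine entries $\pm1$ outside the support of $u$. Put $x=c+u+y$. Then $x-c$ is uniform in $\mathcal O$, independently of $c$.

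In Lemma 2 the nine free vectors are distinct with probability $1-O(1/n)$, and always $Y-d\ge-r$. So whenever $(c,u)$ satisfies the hypothesis of that lemma, the average of $Y(x)-d(x-c)$ over the present $y$ is at most $O(\tau)$. The hypothesis holds whenever $x$ is clean. Using $Y-d\ge-r$ once more, we obtain
$$\mathbb E\big[(Y(x)-d(x-c))\mathbf 1_{x\text{ clean}}\big]\le O(\tau)+r\Pr(x\text{ unclean}).$$

Multiply by $d(\mathcal O)|\mathcal O|/\sigma_r$, and sum over $\mathcal O$ and $\delta$. By (3.8) and the end of §3.2, the unclean pairs and the omitted orbits contribute $O(n^{-6})$. Using (3.9) and then (3.6), we get
$$\langle(Y+r)Y\rangle\le\frac1{\sigma_r}\sum_{S_r\cup S_{r+1}}\big(d^2+O(\tau)d\big)+O(n^{-6})=r+r\lambda+O(\lambda).$$
Together with (3.10), this gives
$$\langle Y^2\rangle\le r+O(\lambda). \tag{3.11}$$

**The residue of $Y$.** Let $j\in\{0,\dots,r\}$ satisfy $j\equiv-2n\pmod{r+1}$. Then $Y\equiv j\pmod{r+1}$ everywhere, so $(Y-j)(Y-j+r+1)\ge0$. Averaging this with (3.10) and (3.11) yields
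$$(j-1)(r-j)\le\big(r+1-2j+O(1)\big)\lambda .$$
For $j\ge3r/4$ the left side is nonnegative and the right side is negative. So $j<3r/4$, and the same inequality gives $j\le1+5\lambda$.

Thus $j$ is bounded, and $j\le1$ if $\lambda<1/5$. By (3.7), the proportion of $S_{r+1}$ with deficit $j$ is at least a constant times $1/n$. By (3.8), there are $c\in C$ and a clean $x$ with $|x-c|=r+1$ and $d(x-c)=j$. Delete nine coordinates $\pm1$ from $x-c$ to obtain $u$, with $d(u)=j$.

Apply Lemma 2 to $(c,u)$ with $\delta=1$. Every $y$ satisfies $Y(c+u+y)\ge j-r$, so the congruence forces $Y(c+u+y)\ge j$. On the other hand $\mathbb E\,d(u+y)=j+O(1/n)$, so
$$\mathbb E\,Y(c+u+y)=j-\tau+O(\tau^2+1/n)<j .$$
This contradiction proves Theorem C. ∎

## 4. A fixed alphabet

**Proposition 3.** *Fix $q\ge5$. If $r$ is sufficiently large and $r^2\le256n$, there is no perfect $r$-code in $\mathbb Z_q^n$.*

In this section constants may depend on $q$. Suppose that $C$ is such a code, and let $B$ be the ball of radius $r$ about $0$. Put $m=\lfloor q/2\rfloor\ge2$. For $\theta\in\mathbb Z_q^n$ define
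$$p_k(\theta)=\sum_{i=1}^n2\cos\frac{2\pi k\theta_i}q,\qquad\xi(\theta)=\frac{(p_1(\theta),\dots,p_m(\theta))}{\sqrt{2n}} .$$
The number $p_1(\theta)$ is an algebraic integer. For $k$ coprime to $q$, the automorphism $e^{2\pi i/q}\mapsto e^{2\pi ik/q}$ sends it to $p_k(\theta)=p_1(k\theta)$. For such $k$, the vector $\xi(k\theta)$ is a permutation of $\xi(\theta)$.

Write $\widehat E(\theta)=\sum_{x\in E}e^{2\pi i\theta\cdot x/q}$, and let $\Theta=\{\theta\ne0:\widehat C(\theta)\ne0\}$. Perfection gives $\widehat B=0$ on $\Theta$. By Galois conjugation,
$$\widehat B(k\theta)=0\qquad(\theta\in\Theta,\ \gcd(k,q)=1). \tag{4.1}$$

### 4.1. The set $\xi(\Theta)$ is dense near the origin

Put $\kappa=r^{-1/2}\log^2r$. The next proof adapts the polynomial method for bounding the covering radius of a design; compare [18].

**Lemma 4.** *Every $z$ in the Euclidean unit ball of $\mathbb R^m$ lies within distance $\kappa$ of $\xi(\Theta)$.*

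*Proof.* Consider the probability measure $\nu(\theta)=|\widehat C(\theta)|^2/(q^n|C|)$. The integral of the character with frequency $x$ is $|C\cap(C+x)|/|C|$, which vanishes for $0<|x|\le2r$. So $\nu$ agrees with the uniform measure on trigonometric polynomials whose frequencies have weight at most $2r$.

Let $\|\cdot\|$ be the $L^2$ norm for the uniform measure. If every frequency of $g$ has at most $r$ nonzero coordinates, then
$$\|\xi_kg\|=O(\sqrt r)\|g\|. \tag{4.2}$$
To see this, note that multiplication by $p_k$ shifts frequencies by the vectors $\pm ke_i$. Split its matrix according to whether the support grows, shrinks or keeps its size. In the first two parts, the row and column sums are bounded by $2n$ and $2r+2$, in one order or the other. In the third part both are at most $2r$. Schur's test bounds the norm by $O(\sqrt{nr})$, which gives (4.2).

Let $\Delta(\theta)$ be the Euclidean distance from $\xi(\theta)$ to $z$. Put $D=\lfloor r/2m\rfloor-1$ and $H=C_0\sqrt r$, and set
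$$g=T_D\Big(1+\frac{\kappa^2-\Delta^2}{H^2}\Big),$$
where $T_D$ is the Chebyshev polynomial. The frequencies of $g$ have weight at most $r$, and those of $\Delta^2g^2$ have weight at most $2r$. By (4.2), a large enough constant $C_0$ gives
$$\int(H^2-\Delta^2)g^2\,d\nu=H^2\|g\|^2-\|\Delta g\|^2\ge\tfrac12H^2\|g\|^2 .$$

If the lemma fails, then $\Delta>\kappa$ on the support of $\nu$, including at $\theta=0$. We have $|g|\le1$ for $\kappa\le\Delta\le H$, and the integrand is nonpositive for $\Delta\ge H$. Thus $\|g\|^2\le2$.

Where $\Delta\le\kappa/2$, the bound $T_D(1+x)\ge\frac12(1+\sqrt{2x})^D$ gives $g\ge\exp(c\log^2r)$. It remains to estimate the uniform probability of this event.

The functions $1$ and $\cos(2\pi ka/q)$, $1\le k\le m$, form a basis of the even functions of $a\in\mathbb Z_q$. So $(p_1,\dots,p_m)$ is a fixed invertible linear image of the centred multinomial vector counting the coordinates of $\theta$ of weights $1,\dots,m$. Consequently $\xi$ takes values in an affine lattice of mesh $\asymp n^{-1/2}=o(\kappa)$. By Stirling's formula, each point of this lattice of norm at most $2$ has probability $\asymp n^{-m/2}$.

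Hence $\Pr(\Delta\le\kappa/2)\asymp\kappa^m$. It follows that $\|g\|^2\to\infty$, a contradiction. ∎

### 4.2. The zeros of $\widehat B$

**Lemma 5.** *There are a translate $\mathcal A$ of $\pi r^{-1/2}\mathbb Z$ and a smooth real function $P$ on $[-2,2]^m$ with the following properties.*

1. *Uniformly, $\partial_kP=O(1)$ for $k\ge2$, and $\partial_1\partial_2P=-\frac12+o(1)$.*
2. *If $\widehat B(\theta)=0$ and $\|\xi(\theta)\|_\infty\le1$, there is $a(\theta)\in\mathcal A$ such that*
$$a(\theta)=\xi_1(\theta)+O(r^{-1/2}),\qquad p_1(\theta)=P\big(a(\theta),\xi_2(\theta),\dots,\xi_m(\theta)\big).$$

*Proof.* For $b\in\mathbb Z_q$ put $G_b(z)=\sum_{x\in\mathbb Z_q}z^{|x|}e^{2\pi ibx/q}$. Then $\widehat B(\theta)$ is the coefficient of $z^r$ in $(1-z)^{-1}\prod_iG_{\theta_i}(z)$.

Write $c_k=2\cos(2\pi kb/q)$. Expanding in the basis of even functions of $b$ gives
$$\log G_b(z)=\alpha_0(z)+\sum_{k=1}^m\alpha_k(z)c_k .$$
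The $\alpha_k$ are holomorphic near $0$, have real coefficients, and depend only on $q$. Since $q\ge5$, we have $G_b=1+c_1z+c_2z^2+O(z^3)$. Also $c_1^2=c_2+2$. Hence, modulo $z^3$,
$$\alpha_0\equiv-z^2,\qquad\alpha_1\equiv z,\qquad\alpha_2\equiv z^2/2,\qquad\alpha_k\equiv0\quad(k\ge3).$$

Put $\tau=r/2n=O(1/r)$, and substitute
$$z=\sqrt\tau\,\zeta,\qquad X_1=\frac{p_1}{\sqrt{2nr}},\qquad X_k=\frac{p_k}{2n}\quad(k\ge2).$$
Cauchy's formula gives
$$\widehat B(\theta)=2\tau^{-r/2}\operatorname{Re}J(X),\qquad J(X)=\frac1{2\pi}\int_0^\pi\exp\big(rf(e^{i\varphi},X)\big)\,d\varphi .$$
Here $f$ is holomorphic in $(\zeta,X)$ on a fixed neighbourhood of the upper unit semicircle times $\{0\}$, and on that neighbourhood
$$f=f_0+O(r^{-1/2}),\qquad f_0(\zeta,X)=X_1\zeta-\tfrac12(1-X_2)\zeta^2-\log\zeta .$$

At $X=0$ we have $\operatorname{Re}f_0(e^{i\varphi},0)=-\frac12\cos2\varphi$. Its unique maximum on the semicircle is at $\zeta=i$, where $f_0'=0$ and $f_0''=-2$. The saddle-point method therefore applies uniformly for $X$ in a fixed small complex ball. Moving the contour through the nearby critical point $\zeta_*$ of $f$ gives
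$$J(X)=r^{-1/2}e^{rf(\zeta_*,X)}\beta(X),$$
with $\beta$ holomorphic and close to $1/(2\sqrt\pi)$. Thus a holomorphic branch of $\log J$ satisfies
$$r^{-1}\log J(X)=S(X)+O(r^{-1/2}),\qquad S(X)=f_0(\zeta(X),X),$$
where $\zeta(X)$ is the root near $i$ of $(1-X_2)\zeta^2-X_1\zeta+1=0$. By Cauchy's estimates, the same error bound holds for derivatives of each fixed order on a smaller ball.

We have $\partial_1S=\zeta$, $\partial_2S=\zeta^2/2$ and $\zeta(X)=i+\frac12X_1+\frac i2X_2+O(\|X\|^2)$. So, for real $X$,
$$\operatorname{Im}(S(X)-S(0))=X_1+\tfrac12X_1X_2+O(\|X\|^3).$$
The real function $\Psi(X)=r^{-1}\operatorname{Im}(\log J(X)-\log J(0))$ differs from this by $O(r^{-1/2})$ in $C^3$.

By the implicit function theorem, on a fixed neighbourhood of $0$ we may write $X_1=U(\Psi(X),X_2,\dots,X_m)$. The function $U$ differs by $O(r^{-1/2})$ in $C^2$ from a fixed analytic function whose Taylor series is $\psi-\frac12\psi X_2$ plus terms of degree at least three. Within $O(r^{-1/2})$ of the origin, therefore,
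$$\partial_kU=O(r^{-1/2})\quad(k\ge2),\qquad\partial_1\partial_2U=-\tfrac12+O(r^{-1/2}).$$
This gives property 1 for
$$P(a,\xi_2,\dots,\xi_m)=\sqrt{2nr}\;U\Big(\frac a{\sqrt r},\frac{\xi_2}{\sqrt{2n}},\dots,\frac{\xi_m}{\sqrt{2n}}\Big).$$

For property 2, put $a(\theta)=\sqrt r\,\Psi(X)$. Since $X=O(r^{-1/2})$ and $X_1=\xi_1/\sqrt r$, we have $a(\theta)=\xi_1+O(r^{-1/2})$. The equation $\operatorname{Re}J(X)=0$ says that $\operatorname{Im}\log J(X)\in\frac\pi2+\pi\mathbb Z$. This confines $a(\theta)$ to a translate of $\pi r^{-1/2}\mathbb Z$ that does not depend on $\theta$. ∎

### 4.3. Proof of Proposition 3

Let $L=\lfloor r^{1/10}\rfloor$ and $h=L^{-2}$, so that $\kappa=o(h^2)$. For $1\le i,j\le L$, Lemma 4 gives $\theta^{ij}\in\Theta$ with $\xi(\theta^{ij})$ within $\kappa$ of
$$z^{ij}=(ih,jh,0,\dots,0).$$
Let $k$ range over the integers in $[1,m]$ coprime to $q$. By (4.1) and Lemma 5, $a(k\theta^{ij})$ is defined and equals $z^{ij}_k+O(\kappa)$.

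Write $[x]$ for the largest element of $\mathcal A$ not exceeding $x$. Colour the pair $(i,j)$ by the vector
$$\big(a(k\theta^{ij})-[z_k^{ij}]\big)_k .$$
Its entries are multiples of $\pi r^{-1/2}$ of size $O(\kappa)$. So the number of colours is $\chi=O(\log^{2m}r)$.

In each row, two of the first $\chi+1$ entries have the same colour. Since $L>\chi\binom{\chi+1}2$, two rows give the same two positions and the same colour. We obtain a monochromatic rectangle $\{i,i'\}\times\{j,j'\}$, with $i<i'$ and $j<j'$. Put
$$\eta_k=p_k(\theta^{ij})-p_k(\theta^{ij'})-p_k(\theta^{i'j})+p_k(\theta^{i'j'}).$$

On this rectangle, $a(k\theta)$ depends only on the row if $k=1$, and only on the column if $k\ne1$. So the four terms of $\eta_k$ form two pairs, each with opposite signs and a common value of $a(k\theta)$. All coordinates of $\xi(k\theta)$ are $O(1/L)$. Applying Lemma 5 to $p_k(\theta)=p_1(k\theta)$ gives $\eta_k=O(1/L)$.

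The $\eta_k$ are the conjugates of the algebraic integer $\eta_1$. Its norm therefore has absolute value less than $1$, and so $\eta_1=0$.

On the other hand, let $a$ and $a'$ be the values of $a(\theta)$ on rows $i$ and $i'$ of the rectangle. Then $a'-a\ge h-O(\kappa)\ge h/2$. By Lemma 5,
$$p_1(\theta^{ij})=P(a,jh,0,\dots,0)+O(\kappa),$$
and similarly at the other three corners. Hence
$$\eta_1=\int_a^{a'}\!\!\int_{jh}^{j'h}\partial_1\partial_2P(x,y,0,\dots,0)\,dy\,dx+O(\kappa)\le-\frac{h^2}5+O(\kappa)<0 .$$
This is a contradiction. ∎

## 5. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* For $q\le4$, use [17]. Suppose that a sporadic code has $q\ge5$ and large $r$. Proposition 1 gives $r^2\le256n$. Proposition 3, applied finitely many times, then excludes $5\le q<128$.

Let $q\ge128$, and lift the code to $\mathbb Z^n$. The lift satisfies $M\ge1$ everywhere, and $M$ has mean $V_r/v_r$. Reduction modulo $q$ is injective on the points whose coordinates all have absolute value less than $q/2$. By (2.3),
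$$V_r-v_r\le2nV_{r-64}\le2n(r/n)^{64}V_r=O(n^{-31})V_r .$$
So $|M-1|$ has mean $O(n^{-31})$. This contradicts Theorem C. ∎

*Proof of Corollary B.* It suffices to show that only finitely many triples $(q,n,r)$ occur. By Theorem A, $r<r_0$. By [6, Theorem 1.1], $\mathbb Z^n$ has no perfect $r$-code with $n\ge3$ and $r\ge2$, so $q\le2r$. The case $q\le4$ is known. It remains to bound $n$ for fixed $q\ge5$ and $r\ge2$.

As a function of $n$, the ball size $v_r(n)$ is the coefficient of $z^r$ in $G_0(z)^n/(1-z)$, and $\log G_0(z)=2z+O(z^3)$. It is therefore a polynomial with rational coefficients, of the form
$$v_r(n)=\frac{(2n)^r}{r!}+\frac{(2n)^{r-1}}{(r-1)!}+\dots+1 .$$
If it had only one distinct root, its two leading coefficients would force it to equal $(2n+1)^r/r!$. That polynomial has constant term $1/r!\ne1$.

Siegel's theorem [16] states that if an integer polynomial has at least two distinct roots, then the greatest prime factor of its value at $n$ tends to infinity with $n$. Apply this to the integer polynomial $r!\,v_r(n)$. It follows that the necessary condition $v_r(n)\mid q^n$ holds for only finitely many $n$. ∎

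## References

1. J. Astola, An Elias-type bound for Lee codes over large alphabets and its application to perfect codes, *IEEE Trans. Inform. Theory* 28 (1982).
2. E. Bannai, On perfect codes in the Hamming schemes $H(n,q)$ with $q$ arbitrary, *J. Combin. Theory Ser. A* 23 (1977).
3. L. A. Bassalygo, A necessary condition for the existence of perfect codes in the Lee metric, *Math. Notes* 15 (1974).
4. M. R. Best, Perfect codes hardly exist, *IEEE Trans. Inform. Theory* 29 (1983).
5. B. Chen, J. Huang and G. Luo, The Golomb–Welch conjecture for lattice tilings, arXiv:2610.33983.
6. B. Chen, J. Huang and G. Luo, The Golomb–Welch conjecture for arbitrary centre sets, arXiv:2610.34291.
7. S. W. Golomb and L. R. Welch, Perfect codes in the Lee metric and the packing of polyominoes, *SIAM J. Appl. Math.* 18 (1970).
8. P. Horak and D. Kim, 50 years of the Golomb–Welch conjecture, *IEEE Trans. Inform. Theory* 64 (2018).
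9. D. Kim, Nonexistence of perfect 2-error-correcting Lee codes in certain dimensions, *European J. Combin.* 63 (2017).
10. H. W. Lenstra, Jr., Necessary conditions for the existence of perfect Lee codes, Mathematisch Centrum report ZN 59/75 (1975).
11. T. Lepistö, A modification of the Elias-bound and nonexistence theorems for perfect codes in the Lee-metric, *Inform. and Control* 49 (1981).
12. K. H. Leung and Y. Zhou, No lattice tiling of $\mathbb Z^n$ by Lee sphere of radius 2, *J. Combin. Theory Ser. A* 171 (2020).
13. P. McMullen, Convex bodies which tile space by translation, *Mathematika* 27 (1980).
14. K. A. Post, Nonexistence theorems on perfect Lee codes over large alphabets, *Inform. and Control* 29 (1975).
15. Shi, Wang and Solé, Perfect codes in weakly metric association schemes, arXiv:2601.12818.
16. C. L. Siegel, Approximation algebraischer Zahlen, *Math. Z.* 10 (1921).
17. A. Tietäväinen, On the nonexistence of perfect codes over finite fields, *SIAM J. Appl. Math.* 24 (1973).
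18. A. Tietäväinen, An upper bound on the covering radius as a function of the dual distance, *IEEE Trans. Inform. Theory* 36 (1990).
19. J. Zhang and Y. Zhou, On the existence of complete coverings of Lee spheres, arXiv:2610.34805.
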